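# A Short Proof of a Constant Factor Approximation for Two Watchman Routes in a Simple Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *two-watchman route problem* we seek two closed tours that together see a polygon, minimizing either the length of the longer tour (minmax) or the total length (minsum). Nilsson and Packer proved that in a simple polygon with $n$ vertices these measures can be approximated within factors $5.969$ and $11.939$ in $O(n^8)$ time. We give a short proof of their theorem, with factors $5$ and $10$, by means of a different algorithm. One more observation lowers the factors to $4.5$ and $9$, which improves on the recent minmax factor $3+\pi/2$ of Brötzner, Nilsson and Schmidt. The length estimates follow from the convexity of geodesic distance.

## 1 Introduction

A *watchman route* is a closed tour from which every point of a polygon can be seen. Chin and Ntafos [5] initiated the study of shortest such routes in simple polygons. After several improvements [7, 15, 16], a shortest route with no prescribed starting point can be computed in $O(n^4)$ time.

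Two watchmen are harder to handle. Mitchell and Wynters [13] showed that the minmax problem is NP-hard. Moreover, any approximation algorithm must recognize the polygons that two stationary guards can see, a problem solved by Belleville [2]. Mitchell and Nguyen [12] give approximation schemes for watchmen that share a starting point on the boundary.

For two watchmen without starting points, Nilsson and Packer [14] obtained the factors $5.969$ (minmax) and $11.939$ (minsum) in $O(n^8)$ time. Their proof has three long parts: a colouring argument that places each optimal tour on an edge extension, a six-case search for two base points using explicit length formulas, and a case analysis of the perimeter of a relative convex hull. Brötzner, Nilsson and Schmidt [4] lowered the minmax factor to $3+\pi/2\approx4.571$ in the same running time. They first treat finitely many target points with given starting points, then the whole polygon, and finally the case without starting points.

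**Our Results.** We prove the theorem of [14] with factors $5$ and $10$. Our algorithm finds two small discs that together see the polygon, and returns a shortest watchman route for the visibility polygon of each disc. The three long parts are replaced as follows.

- Shrinking one tour towards the other brings it onto an extension (Lemma 3).
- The discs have at most three real parameters, so a standard elimination finds the best ones (Lemma 7). Stationary guards need no separate treatment.
- Whatever is seen both by a disc and by a distant tour is also seen from one short segment next to the disc (Lemma 4).

The statements of Lemmas 2 and 3 are due to Nilsson and Packer, and Lemma 1 generalizes their lemma that a tour sees a connected part of each edge. The plan of placing two centres on extensions so as to minimize the distance needed to see the boundary is also theirs. We prove all of this from scratch. The last step in Lemma 3 is the classical argument that an unseen point yields a missed extension [5]. Smallest geodesic discs that see a polygon appear in [12], watchman routes of visibility polygons in [11], and elimination over the reals for placing few guards in [8].

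Section 2 lists the standard facts we use. Sections 3 and 4 contain the geometry, Section 5 gives the algorithm and its analysis, and Section 6 sharpens the constant.

## 2 Preliminaries

Let $P$ be a closed simple polygon with $n$ vertices and boundary $\partial P$. We do not assume general position. Two points *see* each other if the segment between them lies in $P$. For $X\subseteq P$, let $V(X)$ be the set of points seen from some point of $X$. It is closed when $X$ is. A point of $P$ is *generic* if it lies on no line through two vertices. Generic points are dense, so a closed set that sees all of them sees $P$.

A *cut* is a segment with its ends on $\partial P$ and all other points in the interior of $P$. It splits $P$ into two simple polygons. The *extension* of an edge is the maximal segment in $P$ that contains the edge.

We write $|xy|$ for Euclidean distance, $SP(x,y)$ for the shortest path in $P$, and $d(x,y)$ for its length. The *geodesic disc* $B(q,r)$ is the set $\{x\in P: d(q,x)\le r\}$. A set is *relatively convex* if it contains the shortest path between any two of its points. The *relative convex hull* of a set is its smallest relatively convex superset.

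A *tour* is a closed curve in $P$ of finite length, possibly a single point. Two tours that together see $P$ form a *two-watchman route*. Its *max length* and *sum length* are the maximum and the sum of the two lengths. Curved tours occur only in the analysis. A *guard* is a nonempty compact subset of $P$ in which any two points are joined by a path of finite length.

As in [14], we compute with real numbers and solve algebraic problems of constant size in constant time. We use five standard facts.

**Fact 1** (convexity of distance [3, II.1.4, II.2.2, II.11.1]). Being glued from triangles, $P$ is a CAT(0) space. Hence a locally shortest path is the unique shortest path between its ends. If $x_\lambda$ and $y_\lambda$ lie at fraction $\lambda$ along $SP(x_0,x_1)$ and $SP(y_0,y_1)$, then
$$d(x_\lambda,y_\lambda)\le(1-\lambda)\,d(x_0,y_0)+\lambda\, d(x_1,y_1).$$

**Fact 2** (visibility from a point [9]). The set $V(p)$ contains a neighbourhood of $p$ in $P$. It is a simple polygon, possibly with attached segments that lie on lines through two vertices. A component of $P\setminus V(p)$ is called a *pocket*.

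Each pocket is separated from the rest of $P$ by one segment on a ray from $p$, its *window*, and lies locally on one side of it. A segment in $P$ that leaves the pocket is not collinear with the window. The window starts at a reflex vertex $u\ne p$, the *hiding vertex*, where all shortest paths from $p$ into the pocket first turn. Different pockets have different hiding vertices.

**Fact 3** (shortest path maps [10]). For $q\in P$, the following can be computed in $O(n\log n)$ time:

- a subdivision of $P$ into $O(n)$ triangles, each with a corner $v$ such that $d(q,z)=d(q,v)+|vz|$ throughout the triangle;
- a partition of $\partial P$ into $O(n)$ points and open segments, on each of which the last turning point of $SP(q,\cdot)$ is fixed or absent.

**Fact 4** (one watchman [15, 16]). A shortest tour that sees a simple polygon with $n$ vertices is polygonal and can be computed in $O(n^4)$ time.

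**Fact 5** (projection [6], [1, Chapters 5 and 11]). Given $N$ polynomials of bounded degree in a fixed number of variables, one can compute in $O(N^2)$ time their *projection*. This is a set of $O(N^2)$ polynomials of bounded degree in all variables but the last, with the following property. If the projection has constant signs on a connected semialgebraic set $S$, then $S\times\mathbb R$ splits into connected semialgebraic sets, each projecting onto $S$, on which the given polynomials have constant signs.

## 3 Properties of Guards and Two-Watchman Routes

**Lemma 1.** *For every guard $X$, the set $V(X)$ is relatively convex.*

*Proof.* We first show that a segment $[p,p']\subseteq P$ with both ends in $V(X)$ lies in $V(X)$. Suppose that a point $z$ on it is unseen. Then $X$ lies in one pocket of $V(z)$. Let $w$ be its window, and let $H$ be the open half-plane bounded by the line of $w$ on the side away from the pocket. Since $p$ and $p'$ lie in $V(z)$, their sightlines from $X$ leave the pocket through $w$. So $p$ and $p'$ lie in $w\cup H$. This set is convex and does not contain $z$, a contradiction.

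Now join two points of $V(X)$ by a path that is shortest within $V(X)$. By the above, no segment of $P$ shortcuts this path. It is therefore locally shortest in $P$, and Fact 1 finishes the proof. ∎

**Lemma 2.** *If two guards together see $\partial P$, then they see $P$.*

*Proof.* Suppose that neither $X_1$ nor $X_2$ sees the interior point $z$. Let $D_i$ be the set of directions in which $z$ sees a point of $V(X_i)$. These two sets are closed. They cover the circle, because $z$ sees a boundary point in every direction. As the circle is connected, either one of them is the whole circle or they share a direction. In both cases some $D_i$ contains two opposite directions. Lemma 1 then gives $z\in V(X_i)$, a contradiction. ∎

**Lemma 3.** *For every two-watchman route there is one of no greater max length in which each tour meets an extension.*

*Proof.* Suppose that $T_1$ in the route $(T_1,T_2)$ meets no extension. We replace $T_1$ while keeping $T_2$ fixed. The same step can then be applied to $T_2$.

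Fix $t\in T_2$. For $x\in T_1$, let $x_\lambda$ be the point at fraction $\lambda$ along $SP(x,t)$. By Fact 1, these points form a tour $T^\lambda$ that is no longer than $T_1$. Let $\lambda$ be the first value at which $T^\lambda$ meets an extension, or let $\lambda=1$ if there is none. We claim that $T^\lambda$ and $T_2$ see $P$. This suffices: if no extension is met, then $T^1=\{t\}$, so $T_2$ alone sees $P$ and we can replace $T_1$ by a vertex.

Suppose that a generic point $p$ is seen by neither $T^\lambda$ nor $T_2$. Then some $x\in T_1$ sees $p$. The path $SP(x,t)$ starts in the relatively convex set $V(p)$ and is outside it at $x_\lambda$, so it stays outside from there on. Hence $T^\lambda$ and $T_2$ lie in the same pocket of $V(p)$. Let $u$ be its hiding vertex.

Turning around $u$ inside $P$, we meet an edge $e$, the direction to $p$, the window, and the other edge at $u$, in this order. The angle from $e$ to the window exceeds $\pi$. So the extension $E$ of $e$ continues beyond $u$ as a cut $c$, with $e$ on one side and the pocket on the other. Moreover, $E$ misses the pocket: it meets the line of the window only at $u$, and near $u$ it consists of $e$ and $c$.

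A sightline from the midpoint of $e$ either runs along $E$ or misses $c$. Thus no point of the pocket sees this midpoint, and some $x'\in T_1$ must see it. This point $x'$ is on the same side of $c$ as $e$, while $x'_\lambda$ is in the pocket. So $x'_\mu\in c$ for some $\mu<\lambda$, contrary to the choice of $\lambda$. ∎

The next lemma is the source of the approximation factor.

**Lemma 4.** *Let $T$ be a tour of length at most $L$, let $q\in P$, and let $\varepsilon>0$. Some tour through $q$ of length at most $3L+\varepsilon$ sees every point that is seen by both $B(q,L/2)$ and $T$.*

*Proof.* Put $R=L/2$ and fix $t\in T$, so that $T\subseteq B(t,R)$. If $d(q,t)\le L$, walk from $q$ to $t$, around $T$, and back.

Otherwise choose a point $m$ on $\gamma=SP(q,t)$, not a vertex of $P$, with
$$R<d(q,m)<R+\varepsilon/2\quad\text{and}\quad d(m,t)>R.$$
Let $c$ be the cut through $m$ perpendicular to $\gamma$. For all $g\in\gamma$ and $z\in c$ we have
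$$d(g,z)^2\ \ge\ d(g,m)^2+|mz|^2.\tag{1}$$
To see this, take the points at a small fraction $\lambda$ of the way from $m$ to $g$ and from $m$ to $z$. By Pythagoras, their Euclidean distance is $\lambda\sqrt{d(g,m)^2+|mz|^2}$. By Fact 1, it is at most $\lambda\,d(g,z)$.

By (1), the path $\gamma$ meets $c$ only at $m$, where it crosses, and both $B(q,R)$ and $B(t,R)$ miss $c$. So $c$ separates these two discs.

Let $p$ be seen from $x\in B(q,R)$ and from $y\in T$. The path $SP(x,y)$ crosses $c$ at some point $z$, and $z$ sees $p$ by Lemma 1. By Fact 1, the point $z$ is within distance $R$ of a point of $\gamma$. Hence $|mz|\le R$ by (1).

It therefore suffices to walk from $q$ to $m$, go out and back along $c$ up to distance $R$ on each side, and return to $q$. This tour has length at most $6R+\varepsilon$. ∎

## 4 Anchors and Probes

We now define $O(n^2)$ families of discs such that every tour meeting an extension lies in a small disc of one family.

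Fix an extension $E$ and regard it as horizontal. For $q\in E$, let $C(q)$ be the maximal vertical segment in $P$ through $q$. Call $q$ *critical* if it is an end of $E$ or if $C(q)$ contains a vertex. There are at most $n+2$ critical points. Between two consecutive ones, the segments $C(q)$ sweep out a trapezoid, possibly degenerating to a triangle, whose top and bottom lie on $\partial P$.

**Definition.** There are two kinds of *anchors*, and each has *probes* of every radius $r\ge0$.

- A *point anchor* is a critical point $q$. Its probe of radius $r$ is $B(q,r)$.
- A *sliding anchor* is a closed interval $I\subseteq E$ between consecutive critical points, together with its closed trapezoid $\Delta$. Its probes of radius $r$ are the convex sets $\{z\in\Delta:|xz|\le r\}$ with $x\in I$.

The $n$ extensions give $O(n^2)$ anchors. Every probe is a guard.

**Lemma 5.** *A tour $T$ of length at most $L$ that meets an extension is contained in a probe of radius $L/2$.*

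*Proof.* Let $T$ meet the extension $E$ at $y$. Suppose first that $T$ avoids $C(q)$ for every critical $q$. Then it cannot leave the trapezoid containing $y$. Since $T$ stays within distance $L/2$ of $y$, it lies in the sliding probe centred at $y$.

Otherwise $T$ contains a point $z\in C(q)$ with $q$ critical. Let $m$ be the midpoint of $SP(y,z)$. By Lemma 1, $q$ sees $m$. By Fact 1, $m$ is within distance $|qy|/2$ of the midpoint of $[z,q]$, which lies on the vertical line through $q$. As $[q,y]$ is horizontal, this implies $|qm|\le|ym|$. Therefore
$$d(q,m)=|qm|\le d(y,z)/2.\tag{2}$$
For every $t\in T$, Fact 1 and (2) give
$$d(t,q)\le d(t,m)+d(m,q)\le\tfrac12\big(d(t,y)+d(t,z)+d(y,z)\big)\le L/2.$$
So $T\subseteq B(q,L/2)$. ∎

A *sector* is a set $\{z\in\Delta:\delta+|vz|\le r\}$, where $\Delta\subseteq P$ is a triangle or trapezoid. A sliding probe is one sector, with $\delta=0$ and with $v$ moving on $I$. By Fact 3, the probe of a point anchor is a union of $O(n)$ sectors in which only $r$ varies. The following lemma describes what a sector sees.

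**Lemma 6.** *Given a triangle or trapezoid $\Delta\subseteq P$, we can split $\partial P$ in $O(n\log n)$ time into $O(n)$ points and open segments, called pieces, with the following property. For $p$ in a given piece and $z\in\Delta$, the statement "$p$ sees $z$" is a semialgebraic condition of constant size on $p$ and $z$.*

*Proof.* Overlay the partitions of $\partial P$ that Fact 3 gives for the corners of $\Delta$, and split also at the vertices of $P$. As $p$ ranges over one piece, each corner is either always visible or always in a pocket of $V(p)$ with the same hiding vertex.

Consider a side $[a,b]$ of $\Delta$. If $a$ and $b$ have the same hiding vertex, the side lies in one pocket, since a segment cannot cross a window twice. Otherwise $p$ sees a subsegment of the side, by Lemma 1. Its end towards $a$ is $a$ itself if $a$ is visible. If not, it is the point where the side crosses the line through $p$ and the hiding vertex of $a$. The same holds for $b$.

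This describes the visible part of $\partial\Delta$. Finally, since $\Delta$ is convex, $p$ sees $z\in\Delta$ exactly when $z$ is collinear with $p$ and a visible point of $\partial\Delta$. ∎

## 5 The Algorithm

The algorithm uses a tour $W(X)$ for each probe $X$, defined in Section 5.2.

> **Algorithm** *Two-Probes*
>
> 1. Compute all anchors.
> 2. For every pair of anchors $A_1,A_2$, not necessarily distinct:
>    - (a) Find probes $X_1$ of $A_1$ and $X_2$ of $A_2$, of smallest common radius, that together see $\partial P$. If there are none, skip the pair.
>    - (b) Compute the tours $W(X_1)$ and $W(X_2)$.
> 3. Return the computed pair of tours with the smallest max length.

### 5.1 Computing the Probes

**Lemma 7.** *Step 2(a) can be carried out in $O(n^4)$ time.*

*Proof.* Let $k\in\{0,1,2\}$ be the number of sliding anchors in the pair. The unknowns are the radius $r\ge0$ and the positions of the $k$ centres. Call $r$ *feasible* if the probes see $\partial P$ for some choice of centres. By compactness and monotonicity, the feasible radii form a closed half-line $[r^*,\infty)$, unless there are none.

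By Lemma 1, each probe sees a closed interval of each edge. So the two probes see an edge exactly when both of the following hold:

- each end of the edge is seen by some probe;
- one probe sees both ends, or some point of the edge is seen by both probes.

We build these statements from conditions of two forms: "this sector sees this vertex" and "these two sectors, one from each probe, see a common point of this piece". In the second form, the pieces are the $O(n)$ pieces in the overlay of the two partitions from Lemma 6. Each condition has constant size, so quantifier elimination turns it into $O(1)$ sign conditions on polynomials of bounded degree in the unknowns.

There are $O(n^{2-k})$ pairs of sectors. Adding the ranges of the unknowns, we obtain a Boolean formula of bounded depth and size $N=O(n^{3-k})$ that states that the probes see $\partial P$.

Apply Fact 5 once for each of the $k$ centres. This leaves $O(N^{2^k})$ polynomials in $r$ alone. For $k=0,1,2$, this number is $O(n^3)$, $O(n^4)$ and $O(n^4)$, respectively. Feasibility is constant between consecutive roots of these polynomials, so $r^*$ is one of the roots. Binary search with linear-time median selection finds it using $O(n^4)$ time and $O(\log n)$ feasibility tests.

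It remains to test a given $r$.

- If $k=0$, evaluate the formula.
- If $k=1$, each sign condition defines $O(1)$ intervals on a line. We form the required unions and intersections by sorting, in $O(N\log N)$ time.
- If $k=2$, substitute $r$ into the first projection. By Fact 5, it suffices to try as the first centre each of the $O(N^2)$ roots and one point in each gap between them. Each trial is solved as for $k=1$.

In every case the test takes $O(n^3\log n)$ time and supplies centres if they exist. ∎

### 5.2 Constructing the Tours

We take $W(X)$ to be a shortest watchman route of the visibility polygon of $X$, after discarding parts of zero area.

**Lemma 8.** *For every probe $X$ we can compute in $O(n^4)$ time a tour $W(X)$ that sees all generic points of $V(X)$ and is no longer than any tour that meets $X$ and sees $V(X)$.*

*Proof.* Every point of $V(X)$ lies on a maximal segment of $P$ that meets $X$, and $X$ sees both ends of that segment. By Lemma 1, $V(X)$ is therefore the relative convex hull of $V(X)\cap\partial P$. This set consists of at most one interval per edge, and Lemma 6 yields the intervals in $O(n^2\log n)$ time.

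So $V(X)$ arises from $P$ by cutting off each of at most $n$ unseen boundary arcs along the shortest path between its ends. The cuts on these paths divide $P$ into simple polygons, and the interior of $V(X)$ is the union of the interiors of some of them.

Only one of them occurs. Indeed, let $U$ be the union of the interiors of the sets $V(x)$ for $x\in X$. These interiors are connected, and they overlap for nearby points $x$, so $U$ is connected. By Fact 2, the closure of $U$ contains $X$ and every generic point of $V(X)$. Thus $U$ is dense in the interior of $V(X)$, which is therefore connected. Its closure $Q$ is a simple polygon with $O(n)$ vertices. Let $W(X)$ be a shortest watchman route of $Q$, computed by Fact 4.

Now let $T$ be a tour that sees $V(X)$ and passes through a point $q\in X$. Replace each excursion of $T$ out of $Q$ by a segment along the cut through which it leaves. The resulting tour $T'$ lies in $Q$, contains $T\cap Q$, and is no longer than $T$. It remains to show that $T'$ sees $Q$ within $Q$.

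Let $p\in Q$ be generic. Some segment of $P$ through $p$ meets both $X$ and $T$. If $p$ sees $q$, take $[p,q]$. Otherwise $q$ lies in a pocket of $V(p)$. Both $X$ and $T$ must reach its window, and we take the segment from $p$ to the far end of the window.

This segment is seen by $X$, and all but finitely many of its points are generic. So it lies in $Q$, and $T'$ sees $p$ along it. ∎

**Lemma 9.** *If $P$ has a two-watchman route of max length $L$, then the algorithm returns a two-watchman route of max length at most $5L$.*

*Proof.* By Lemmas 2 and 8, every pair computed in Step 2(b) sees all generic points, and so is a two-watchman route.

By Lemmas 3 and 5, there is a route $(T_1,T_2)$ of max length at most $L$ whose tours lie in probes of radius $L/2$ of some anchors $A_1$ and $A_2$. For this pair, Step 2(a) finds probes $X_1,X_2$ of radius $r\le L/2$. By symmetry and Lemma 8, it suffices to exhibit a short tour that meets $X_1$ and sees $V(X_1)$.

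If $A_1$ is a sliding anchor, then $X_1$ is a convex subset of a Euclidean disc of radius $r$. Its boundary sees $V(X_1)$ and has length at most $2\pi r\le\pi L$.

If $A_1$ is a point anchor $q$, then $B(q,L/2)$ contains both $X_1$ and $T_1$. Walk from $q$ to the nearest point of $T_1$, around $T_1$, and back. Then follow the tour that Lemma 4 gives for $q$ and $T_2$. Every point of $V(X_1)$ is seen by $T_1$ or by $T_2$, and so by the first or the second part of this walk. The total length is at most
$$2\,d(q,T_1)+L+(3L+\varepsilon)\ \le\ 5L+\varepsilon.\tag{3}$$
Since $\varepsilon>0$ is arbitrary, $W(X_1)$ has length at most $5L$. ∎

### 5.3 Running Time

Ray shooting by brute force finds the anchors in $O(n^3)$ time. There are $O(n^4)$ pairs of anchors, and each takes $O(n^4)$ time by Lemmas 7 and 8.

For the minsum measure, apply Lemma 9 to a minsum route. Its max length is at most its sum length, and the sum length of our output is at most twice its max length. This proves the theorem.

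**Theorem 1.** *For a simple polygon with $n$ vertices, the Two-Probes algorithm computes in $O(n^8)$ time a $5$-approximation of the minmax two-watchman route and a $10$-approximation of the minsum two-watchman route. In particular, the factors $5.969$ and $11.939$ are attained within this time.*

## 6 A Sharper Bound for the Same Algorithm

The term $d(q,T_1)$ in (3) can be halved. We use one more standard fact: the relative convex hull of a finite set is bounded by a tour that is no longer than any tour through the set [17].

**Corollary 1.** *The Two-Probes algorithm has approximation factor at most $4.5$ for the minmax measure and at most $9$ for the minsum measure.*

*Proof.* Only the case of a point anchor $q$ in Lemma 9 needs attention. Let $E,y,z,m$ be as in the proof of Lemma 5, applied to $T_1$. By (2), $q$ sees $m$ and $|qm|\le L/4$.

The set $V(X_1)$ is the relative convex hull of the finitely many ends of its boundary intervals. By Lemma 1, a tour that sees these ends sees $V(X_1)$. Choose a finite set $F\subseteq T_1$ that contains $y$ and $z$ and sees each of these ends that $T_1$ sees. Let $K$ be the relative convex hull of $F$, and let $T'$ be its boundary tour. Then $m\in K$, and $T'$ has length at most $L$. Every maximal segment of $P$ through a point of $K$ meets $T'$, so $T'$ sees whatever $F$ sees.

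If $q\notin K$, then $[q,m]$ meets $T'$. If $q\in K$, then $q$ lies between two points of $E\cap T'$, possibly equal, which are at most $L/2$ apart. In both cases $d(q,T')\le L/4$. Using $T'$ in place of $T_1$ turns the bound (3) into $4.5L+\varepsilon$. ∎

## 7 Conclusions

The approximation theorem of Nilsson and Packer follows, with smaller factors, from the convexity of distance and visibility in a simple polygon together with a search over three real parameters. We have not reproved the faster variants in [14], namely the $O(n^4)$ algorithm with a larger factor and the $O(n^2)$ algorithm for given starting points. Lemma 2 fails for three guards, as noted in [14], so three watchmen will require a further idea.
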